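\documentclass[11pt,journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\bX{{\bf X}}
\def\bY{{\bf Y}}
\def\bZ{{\bf Z}}
\def\bD{{\bf D}}
\def\bx{{\bf x}}
\def\bc{{\bf c}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\CR{\dot{R}}
\def\CC{\dot{C}}
\def\CCe{\dot{C}_{\epsilon}}
\def\Ex{\mathsf{E}}

\begin{document}

\title{A Short Proof of the Scaling Law for \\ Gaussian Random Many-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the capacity per unit-energy of a Gaussian multiple-access channel with $\ell_n$ users, $k_n$ of which are active on average in a block of length $n$. Ravi and Koch showed that it equals the single-user value $(\log e)/N_0$ if $k_n\log\ell_n=o(n)$ and zero if $k_n\log\ell_n=\omega(n)$, and they stated that it lies strictly in between if $k_n\log\ell_n=\Theta(n)$. A short, self-contained proof of this scaling law is presented. Achievability follows from one Gaussian codebook and two union bounds, with no signatures and no separate detection of the active users. The converse follows from two applications of one Fano inequality.

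It is further shown that the original statement needs a correction in one boundary case. When $k_n\log\ell_n=\Theta(n)$, the capacity per unit-energy is positive if, and only if, $k_n$ tends to infinity. The $\epsilon$-capacity per unit-energy is positive without this condition.
\end{abstract}

\section{Introduction}

In the many-access channel (MnAC) of Chen \emph{et al.}~\cite{ChenCG17}, the number of users $\ell_n$ depends on the blocklength $n$, and only a random subset of the users, of average size $k_n$, transmits. Ravi and Koch~\cite{RaviK22} asked how many bits per unit-energy each user can send over the Gaussian MnAC when the receiver must recover all messages and the set of active users. For a single user and noise power $N_0/2$, the answer is $(\log e)/N_0$~\cite{Verdu90}. Their main result \cite[Th.~7]{RaviK22} states that the answer drops from this value to zero when $k_n\log\ell_n$ is of order $n$.\footnote{Parts of this result appeared earlier in \cite{RaviK19,RaviK20}. Section and theorem numbers of \cite{RaviK22} refer to its arXiv version.}

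The proof in \cite{RaviK22} is long. Its achievability part identifies the active users from signatures and then decodes their messages, and each stage requires an error-exponent analysis. Its converse partitions the message vectors with the help of auxiliary codes, applies Birg\'e's inequality to each cell, and imports two entropy bounds from \cite{ChenCG17}.

Decoding an MnAC amounts to recovering the support of a sparse vector \cite{ChenCG17,FletcherRG09b}, and the tools we use are familiar from that problem. Detection by thresholding correlations was analyzed by Fletcher \emph{et al.}~\cite{FletcherRG09,FletcherRG09b}, and it is also the first step of Joseph and Barron's decoder for sparse superposition codes \cite{JosephB14}. Wainwright~\cite{Wainwright09} analyzed least-squares decoding by a union bound over overlaps. Wang \emph{et al.}~\cite{WangWR10} applied Fano's inequality to supports that differ in one element, and Aeron \emph{et al.}~\cite{AeronSZ10} showed that exact recovery requires a logarithmically growing signal-to-noise ratio. By combining these ideas, we make the following contributions.

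\begin{enumerate}
\item We give a short proof of the scaling law (Theorem~\ref{Thm_main}). Beyond elementary probability, it uses only Fano's inequality and the fact that the Gaussian distribution maximizes differential entropy under a second-moment constraint \cite{CoverT06}.

\item We show that the positivity claim in \cite[Th.~7, Part~3)]{RaviK22} is false when $k_n$ does not tend to infinity (Theorem~\ref{Thm_bounded}). Theorem~\ref{Thm_main} contains all other assertions of \cite[Th.~7]{RaviK22}, with no additional hypotheses.
\end{enumerate}

Section~\ref{Sec_model} fixes the model and notation. Section~\ref{Sec_main} states and proves the two theorems. Section~\ref{Sec_compare} compares the proof with that of \cite{RaviK22}, and Section~\ref{Sec_concl} concludes.

\section{Problem Formulation and Preliminaries}
\label{Sec_model}

\subsection{Model and Definitions}

We adopt the setting of \cite{RaviK22}. Each of $\ell_n$ users is active with probability $\alpha_n$, independently of the others, and $k_n\triangleq\alpha_n\ell_n$. Every active user $i$ independently picks a uniform message $W_i\in\{1,\ldots,M_n\}$. We collect the transmitted information in the set
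\begin{equation*}
\cA\triangleq\{(i,W_i): \text{user $i$ is active}\}.
\end{equation*}
A set of user--message pairs in which no user occurs twice will be called a \emph{pattern}. The number of active users $K\triangleq|\cA|$ is binomial with mean $k_n$. Given $K=t$, the pattern $\cA$ is uniform over the $\binom{\ell_n}{t}M_n^t$ patterns of size $t$.

Each pair $a=(i,w)$ is assigned a codeword $\bx_a\in\mathbb{R}^n$, and we write $\bx(\cB)\triangleq\sum_{a\in\cB}\bx_a$. The receiver observes
\begin{equation*}
\bY=\bx(\cA)+\bZ
\end{equation*}
where $\bZ$ is independent of $\cA$ and has i.i.d.\ $\cN(0,N_0/2)$ entries.

\begin{definition}
An $(n,M_n,E_n,\epsilon)$ code consists of $\ell_nM_n$ codewords satisfying $\|\bx_a\|^2\leq E_n$ and a decoder $g$ satisfying $P_e^{(n)}\triangleq\Pr\{g(\bY)\neq\cA\}\leq\epsilon$.
\end{definition}

\begin{definition}
Let $0<\epsilon<1$. A rate per unit-energy $\CR$ is $\epsilon$-achievable if, for each $\delta>0$ and all sufficiently large $n$, some $(n,M_n,E_n,\epsilon)$ code has $(\log M_n)/E_n>\CR-\delta$. The supremum of these rates is the $\epsilon$-capacity per unit-energy $\CCe$. The capacity per unit-energy $\CC$ is the supremum of the rates that are $\epsilon$-achievable for every $\epsilon$. Thus, $\CC=\inf_{0<\epsilon<1}\CCe$.\footnote{We always have $\CC\geq0$: take $M_n=1$, choose codewords with distinct subset sums, and scale them up.}
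\end{definition}

\subsection{Notation}

The symbols $o$, $O$, $\omega$, $\Omega$, and $\Theta$ have their usual meaning as $n\to\infty$. In particular, $k_n=\Omega(1)$ means $\liminf_n k_n>0$. We denote the binary entropy function in bits by $H_2$, and the standard Gaussian tail function by $Q$. Recall that $Q(x)\leq e^{-x^2/2}$ for $x\geq0$. Finally, let
\begin{equation*}
\beta\triangleq\limsup_{n\to\infty}\frac{k_n\ln\ell_n}{n},\qquad \phi(x)\triangleq\frac{\ln(1+x)}{x}.
\end{equation*}
With $\phi(0)\triangleq1$ and $\phi(\infty)\triangleq0$, the function $\phi$ is continuous and strictly decreasing on $[0,\infty]$.

\section{Capacity per Unit-Energy of Random Many-Access Channels}
\label{Sec_main}

\subsection{Main Results}

\begin{theorem}
\label{Thm_main}
Let $k_n=\Omega(1)$.
\begin{enumerate}
\item If $k_n\log\ell_n=o(n)$, then $\CC=\frac{\log e}{N_0}$.
\item If $k_n\log\ell_n=\omega(n)$, then $\CC=0$.
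\item If $k_n\log\ell_n=\Theta(n)$, then $\CC<\frac{\log e}{N_0}$, and $\CCe>0$ for every $0<\epsilon<1$. If, moreover, $k_n\to\infty$, then $\CC>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Subsection~\ref{Sec_proof_main}.
\end{IEEEproof}

In \cite[Th.~7]{RaviK22}, the inequality $\CC>0$ of Part~3) is asserted without the condition $k_n\to\infty$. The next theorem shows that this condition is necessary.

\begin{theorem}
\label{Thm_bounded}
Let $k_n=\Omega(1)$ and $k_n\log\ell_n=\Theta(n)$. If $k_n$ does not tend to infinity, then $\CC=0$.
\end{theorem}
\begin{IEEEproof}
See Subsection~\ref{Sec_proof_bounded}.
\end{IEEEproof}

For example, $\ell_n=2^n$ and $\alpha_n=2^{-n}$ give $k_n\log_2\ell_n=n$, and yet $\CC=0$. The exception is narrow: in the regime of Part~3), the condition $k_n\to\infty$ holds whenever $\log\ell_n=o(n)$.

\subsection{Proof of Theorem~\ref{Thm_main}}
\label{Sec_proof_main}

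We begin with an outline. All codes come from one Gaussian ensemble. For Part~1), the total power can be kept small, so the receiver can test each codeword separately and treat the others as noise. For Part~3), the total power is a large constant, and the receiver uses least squares. All upper bounds follow from the inequality
\begin{equation}
\label{Eq_upper}
\CC\leq\frac{\log e}{N_0}\,\phi(\beta/4)
\end{equation}
which is derived in the proof of Part~2) for every $\beta\in[0,\infty]$.

From now on, we measure information in nats and rescale $\bY$ so that $N_0=2$. The single-user value is then $1/2$. We drop the subscript $n$.

\subsubsection{The random codebook}
Assume that $\beta<\infty$. Then $k\ln k\leq k\ln\ell=O(n)$, so $k=o(n)$. Given $\epsilon$, fix a constant $\xi$ such that
\begin{equation}
\label{Eq_xi}
\limsup_{n\to\infty}\Pr\{K>\xi k\}<\epsilon.
\end{equation}
By Markov's inequality, $\xi=2/\epsilon$ always works. Fix also $P>0$, $R>0$, and $0<\delta<1/2$, and set
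\begin{equation*}
m=\xi k,\qquad F=\frac{nP}{m},\qquad M=\lceil e^{RF}\rceil,\qquad E=(1+\delta)^2F.
\end{equation*}
Then $F\to\infty$, and
\begin{equation}
\label{Eq_rates}
\lim_{n\to\infty}\frac{\ln M}{E}=\frac{R}{(1+\delta)^2},\qquad
\limsup_{n\to\infty}\frac{\ln\ell}{F}=\frac{\xi\beta}{P}.
\end{equation}

Draw $\ell M$ independent vectors $\bX_a$ with i.i.d.\ $\cN(0,P/m)$ entries. Call $\bX_a$ \emph{typical} if $\bigl|\|\bX_a\|-\sqrt F\bigr|\leq\delta\sqrt F$. The codeword for $a$ is $\bX_a$ if $\bX_a$ is typical and the zero vector otherwise, so the energy constraint holds. The decoders below work with the vectors $\bX_a$ as drawn.

An atypical vector satisfies $\bigl|\|\bX_a\|^2/F-1\bigr|>\delta$, which by Chebyshev's inequality has probability at most $2/(n\delta^2)$. Averaged over the codebook, the error probability is therefore at most
\begin{equation}
\label{Eq_three_terms}
\Pr\{K>m\}+\frac{2k}{n\delta^2}+\pi_n.
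\end{equation}
Here, $\pi_n$ is the maximum, over all fixed patterns $\cA$ with $|\cA|\leq m$, of the probability that all $\bX_a$, $a\in\cA$, are typical and the decoder errs on $\bY=\bX(\cA)+\bZ$. The second term in \eqref{Eq_three_terms} vanishes, and some codebook is at least as good as the average. Hence,
\begin{equation}
\label{Eq_reduction}
\pi_n\to0\quad\Longrightarrow\quad\CCe\geq\frac{R}{(1+\delta)^2}.
\end{equation}

\subsubsection{Proof of Part 1)}
Here $\beta=0$. The decoder outputs the set of all pairs $a$ for which
\begin{equation*}
\frac{\langle\bX_a,\bY\rangle}{\|\bX_a\|}>(1-2\delta)\sqrt F
\end{equation*}
(and an arbitrary pattern if this set is not a pattern). The left-hand side equals $\|\bX_a\|+G_a$ if $a\in\cA$, and $G_a$ otherwise, where
\begin{equation*}
G_a\triangleq\left\langle\frac{\bX_a}{\|\bX_a\|},\ \bX(\cA\setminus\{a\})+\bZ\right\rangle.
\end{equation*}
The second vector in this inner product is independent of $\bX_a$ and has i.i.d.\ zero-mean Gaussian entries of variance at most $1+P$. So $G_a$ is zero-mean Gaussian with variance at most $1+P$.

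If the vectors $\bX_a$, $a\in\cA$, are typical, then an error requires that $G_a\leq-\delta\sqrt F$ for some $a\in\cA$, or that $G_a>(1-2\delta)\sqrt F$ for some $a\notin\cA$. The union bound gives
\begin{equation}
\label{Eq_threshold}
\pi_n\leq\ell\exp\left[-\frac{\delta^2F}{2(1+P)}\right]+\ell M\exp\left[-\frac{(1-2\delta)^2F}{2(1+P)}\right].
\end{equation}
By \eqref{Eq_rates}, $\ln\ell=o(F)$, so $\pi_n\to0$ whenever $R<\frac{(1-2\delta)^2}{2(1+P)}$. Since $\delta$ and $P$ can be arbitrarily small, \eqref{Eq_reduction} yields $\CCe\geq1/2$ for every $\epsilon$. Thus $\CC\geq1/2$, and \eqref{Eq_upper} gives equality.

\subsubsection{Proof of Part 2)}
It suffices to prove \eqref{Eq_upper}, since here $\beta=\infty$. Fix $0<p<1/2$ small enough that
\begin{equation*}
\theta\triangleq1-p-H_2(p)>0.
\end{equation*}
The following lemma is Fano's inequality with side information $V$ supplied by a genie.

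\begin{lemma}
\label{Lem_Fano}
Condition on $K=t$, and suppose that the conditional error probability of a code is at most $p$. Let $V$ be a discrete random variable such that $(\cA,V)$ is independent of $\bZ$ and, given any value of $V$, the pattern $\cA$ is uniform on a set of size $L$. If $\Ex\|\bx(\cA)-\bc(V)\|^2\leq S$ for some function $\bc$, then
\begin{equation*}
\theta\ln L\leq\frac n2\ln\left(1+\frac Sn\right).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
We may assume that $L\geq2$. Fano's inequality then gives
\begin{equation*}
H(\cA|\bY,V)\leq H_2(p)\ln2+p\ln L\leq(1-\theta)\ln L.
\end{equation*}
Since $H(\cA|V)=\ln L$, it follows that
\begin{equation*}
\theta\ln L\leq I(\cA;\bY|V)\leq h\bigl(\bY-\bc(V)\bigr)-h(\bZ)\leq\frac n2\ln\left(1+\frac Sn\right)
\end{equation*}
where the last step is the Gaussian maximum-entropy bound applied to $\Ex\|\bY-\bc(V)\|^2\leq n+S$.
\end{IEEEproof}

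Choose $\kappa>0$ such that $k\geq\kappa$ for all large $n$. For such $n$,
\begin{equation*}
\Pr\{K\leq k/2\}\leq e^{k/2}\,\Ex\bigl[e^{-K}\bigr]\leq e^{k/2-(1-1/e)k}\leq e^{-\kappa/8}.
\end{equation*}
Let $\epsilon=p(1-e^{-\kappa/8})$, and consider any $(n,M,E,\epsilon)$ code with $M\geq2$. (Codes with $M=1$ have rate zero.) By averaging, there is an integer $t>k/2$ with $\Pr\{K=t\}>0$ such that the error probability given $K=t$ is at most $p$. We apply Lemma~\ref{Lem_Fano} twice with this $t$.

First, let $V$ be the set of active users, so that $L=M^t$. Given $V$, the $t$ transmitted codewords are independent, so their variances add. We may thus take $\bc(V)=\Ex[\bx(\cA)|V]$ and $S=tE$. Dividing the resulting inequality by $\theta tE$, we obtain
\begin{equation}
\label{Eq_genie1}
\frac{\ln M}{E}\leq\frac{1}{2\theta}\,\phi\left(\frac{tE}{n}\right).
\end{equation}

Second, call two patterns of size $t$ \emph{neighbors} if they share exactly $t-1$ pairs. A neighbor is obtained by deleting one of the $t$ pairs and inserting a different pair that belongs to one of the $\ell-t+1$ users then unoccupied. Every pattern of size $t$ therefore has exactly
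\begin{equation*}
L=t\bigl[(\ell-t+1)M-1\bigr]\geq t(\ell-t+1)\geq\ell
\end{equation*}
neighbors, where we used $M\geq2$ and $(t-1)(\ell-t)\geq0$. Let $V$ be a uniformly chosen neighbor of $\cA$. Then $(\cA,V)$ is uniform over all ordered pairs of neighbors, so, given $V$, the pattern $\cA$ is uniform over the $L$ neighbors of $V$. Since $\bx(\cA)-\bx(V)$ is a difference of two codewords, we may take $\bc(V)=\bx(V)$ and $S=4E$. This gives
\begin{equation}
\label{Eq_genie2}
\theta\ln\ell\leq\frac n2\ln\left(1+\frac{4E}{n}\right)\leq2E.
\end{equation}

Inserting \eqref{Eq_genie2} and $t>k/2$ into \eqref{Eq_genie1} yields
\begin{equation*}
\frac{\ln M}{E}\leq\frac{1}{2\theta}\,\phi\left(\frac{\theta}{4}\cdot\frac{k\ln\ell}{n}\right).
\end{equation*}
Letting $n\to\infty$ along a subsequence on which $(k\ln\ell)/n\to\beta$, we get $\CC\leq\CCe\leq\phi(\theta\beta/4)/(2\theta)$. As $p\to0$, we have $\theta\to1$, and \eqref{Eq_upper} follows.

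\subsubsection{Proof of Part 3)}
Here $0<\beta<\infty$, so \eqref{Eq_upper} gives $\CC<1/2$. For the lower bounds, we use the random codebook with
\begin{equation*}
P=2e^{4(1+\xi\beta)},\qquad R=1/P.
\end{equation*}
The decoder outputs a pattern $\cB$ that minimizes $\|\bY-\bX(\cB)\|$ subject to $|\cB|\leq m$.

Fix such a $\cB\neq\cA$, and let $d\in[1,2m]$ be the size of the symmetric difference of $\cA$ and $\cB$. The vector $\bD=\bX(\cA)-\bX(\cB)$ has i.i.d.\ $\cN(0,dP/m)$ entries. The probability that $\cB$ fits $\bY$ at least as well as $\cA$ is thus
\begin{equation*}
\Ex\bigl[Q(\|\bD\|/2)\bigr]\leq\Ex\bigl[e^{-\|\bD\|^2/8}\bigr]=\left(1+\frac{dP}{4m}\right)^{-n/2}\leq\left(1+\frac P2\right)^{-\frac{nd}{4m}}
\end{equation*}
where the last step uses $1+uy\geq(1+y)^u$ with $u=d/(2m)\leq1$ and $y=P/2$. A pattern is determined by its symmetric difference with $\cA$, so at most $(\ell M)^d$ patterns correspond to a given $d$. Consequently,
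\begin{equation*}
\pi_n\leq\sum_{d\geq1}r^d,\qquad r\triangleq\ell M\left(1+\frac P2\right)^{-\frac{F}{4P}}.
\end{equation*}
By \eqref{Eq_rates} and the choice of $P$ and $R$,
\begin{equation*}
\limsup_{n\to\infty}\frac{\ln r}{F}=\frac1P\left(\xi\beta+1-\frac14\ln\left(1+\frac P2\right)\right)<0.
\end{equation*}
Hence $r\to0$ and $\pi_n\to0$. Letting $\delta\to0$ in \eqref{Eq_reduction}, we obtain
\begin{equation}
\label{Eq_lower}
\CCe\geq\tfrac12e^{-4(1+\xi\beta)}>0.
\end{equation}
If $k\to\infty$, then Chebyshev's inequality gives $\Pr\{K>2k\}\leq1/k\to0$, so $\xi=2$ satisfies \eqref{Eq_xi} for every $\epsilon$. The bound \eqref{Eq_lower} is then independent of $\epsilon$, and $\CC\geq\frac12e^{-4-8\beta}>0$. This completes the proof of Theorem~\ref{Thm_main}.

\subsection{Proof of Theorem~\ref{Thm_bounded}}
\label{Sec_proof_bounded}

We keep the above normalization and restrict $n$ to a subsequence on which $k\to\lambda\in(0,\infty)$. On this subsequence, $\ln\ell\geq2\gamma n$ for some $\gamma>0$ and all large $n$, and $K$ converges in distribution to a Poisson random variable of mean $\lambda$.

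Choose $p$ such that $\theta=1/2$. Fix an integer $t\geq1$, and let
\begin{equation*}
\epsilon=\frac p2\cdot\frac{e^{-\lambda}\lambda^t}{t!}.
\end{equation*}
For large $n$, every $(n,M,E,\epsilon)$ code has error probability at most $p$ given $K=t$. Apply Lemma~\ref{Lem_Fano} with a constant $V$, with $\bc(V)=\mathbf{0}$, and with $S=t^2E$. For large $n$, we have $L=\binom{\ell}{t}M^t\geq(\ell/t)^t\geq e^{\gamma tn}$, so the lemma gives
\begin{equation*}
\gamma t\leq\ln\left(1+\frac{t^2E}{n}\right),\qquad\text{that is,}\qquad\frac{tE}{n}\geq\frac{e^{\gamma t}-1}{t}.
\end{equation*}
The derivation of \eqref{Eq_genie1} applies to this $t$, too. Hence
\begin{equation*}
\CC\leq\CCe\leq\phi\left(\frac{e^{\gamma t}-1}{t}\right).
\end{equation*}
Since $t$ is arbitrary and the right-hand side vanishes as $t\to\infty$, we conclude that $\CC=0$.

\section{Comparison With the Proof of Ravi and Koch}
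\label{Sec_compare}

For achievability, we have kept from \cite{RaviK22} the cap $\xi k_n$ on the number of active users. A least-squares decoder with such a cap is used for user identification in \cite{ChenCG17}, and replacing inadmissible codewords by zero is a standard device; see, e.g., \cite{Polyanskiy17}. The saving comes from decoding user--message pairs in one step. The identity of a user then costs only a factor $\ell_n$ in a union bound. This removes the signatures and both error-exponent analyses \cite[Lemmas~10, 11, and~14, App.~C]{RaviK22}.

The plan of the converse, which plays an energy bound $E_n=\Omega(\log\ell_n)$ against a sum-rate bound, is that of \cite{RaviK22}. So is the idea of deriving the energy bound from nearby patterns of equal size. Revealing a \emph{random} neighbor makes the partition, its four cases, and Birg\'e's inequality \cite[App.~D]{RaviK22} unnecessary. Conditioning on $K$ in the sum-rate bound as well removes the need for \cite[Lemmas~1 and~2]{ChenCG17}.

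The discrepancy in Part~3) has a simple origin. In \cite[Sec.~IV-B3]{RaviK22}, the rate is subject to an upper limit that vanishes as $\xi\to\infty$, and $\xi$ is afterwards sent to infinity. As in \eqref{Eq_lower}, this gives a positive rate for each $\epsilon$, but not one rate for all $\epsilon$. When $k_n\to\infty$, one can hold $\xi$ fixed. Otherwise, every fixed number of active users occurs with nonvanishing probability along a subsequence, and Theorem~\ref{Thm_bounded} shows that no repair is possible. Chen \emph{et al.} used the same Poisson effect to exclude message lengths linear in $n$ under a power constraint \cite[Sec.~III-B]{ChenCG17}.

\begin{remark}
For $\alpha_n=1$, the condition $k_n\log\ell_n=\Theta(n)$ forces $k_n\to\infty$. Theorem~\ref{Thm_main} therefore recovers, without change, the threshold $n/\log n$ of the non-random MnAC \cite[Th.~1]{RaviK22}. The optimality of orthogonal access below this threshold follows, too. Give each user $n'=\lfloor n/\ell_n\rfloor$ exclusive channel uses, draw the entries of its vectors in those positions from $\cN(0,P)$, and set $F=n'P$. Then $n'\to\infty$, $\ln\ell_n=o(n')$, and \eqref{Eq_threshold} holds as before. By the Chernoff bound, an atypical vector is selected with probability at most $\ell_ne^{-\Omega(n')}$, which vanishes.
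\end{remark}

\section{Conclusion}
\label{Sec_concl}

We derived the scaling law of the Gaussian random MnAC from two union bounds and one Fano inequality. The argument also determines when the capacity per unit-energy is positive in the critical regime $k_n\log\ell_n=\Theta(n)$, namely, exactly when $k_n\to\infty$. In that case, it gives the explicit bounds
\begin{equation*}
\frac{\log e}{N_0}\,e^{-4-8\beta}\;\leq\;\CC\;\leq\;\frac{\log e}{N_0}\,\frac{\ln(1+\beta/4)}{\beta/4}.
\end{equation*}
We have not optimized the constants, and we do not determine the exact value of $\CC$ in this regime.

\end{document}
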